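\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\Subl}{Subl}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\title[Two codings of separable Banach lattices]
{A short comparison of two codings\\ of separable Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 03E15, 46B04, 54B20}
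\keywords{Banach lattice, free Banach lattice, Wijsman topology,
continuous selection, Helly's theorem}

\begin{document}
\begin{abstract}
A separable Banach lattice can be coded by a closed sublattice of
$C(\Delta;L_1)$ or by a closed ideal of $\FBL[\ell_1]$. Niwi\'nski proved
that sublattice codes embed topologically into ideal codes and that there is
a Borel translation back, both maps preserving the coded lattice. We give a
short proof from textbook theorems. One sequence of continuous selections
yields the embedding, and the compactness of a set of monotone functions
yields the reverse map. The universality of $C(\Delta;L_1)$ is obtained
along the way, and the measurability bound for the reverse map improves from
$\boldsymbol\Sigma^0_4$ to $\boldsymbol\Sigma^0_3$.
\end{abstract}
\maketitle

\section{Introduction}

Before the complexity of a class of separable structures can be measured,
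the structures have to be coded by the points of a Polish space. There is
usually more than one natural coding, and one needs translations between
them. For Banach spaces, the coding by subspaces goes back to
Bossard~\cite{Bossard} and was given topologies by
Godefroy--Saint-Raymond~\cite{GS}. C\'uth, Dole\v zal, Doucha, and
Kurka~\cite{CDDK} compared it with codings by norms and pseudonorms.

For Banach lattices, the coding by sublattices appears in Tursi's
dissertation~\cite{Tursi}. It rests on the theorem of Leung, Li, Oikhberg,
and Tursi~\cite{LLOT} that
\[
 \C=C(\Delta;L_1),\qquad \Delta=\{0,1\}^{\N},\quad L_1=L_1(0,1),
\]
contains a lattice-isometric copy of each separable Banach lattice. The
coding by quotients uses the free Banach lattice $P=\FBL[\ell_1]$
of~\cite{dPW,ART}, and is an instance of Kania's coding by
kernels~\cite{Kania}. The two were compared by Niwi\'nski~\cite{Niw}. Our
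purpose is to simplify the proof of his comparison theorem.

For a Banach lattice $E$, let $\Subl(E)$ be the set of its closed
sublattices and $\Ideal(E)$ the set of its closed ideals, both with the
Wijsman topology of the norm. An ideal $J$ codes the quotient $E/J$. The
first result, Theorem~A of~\cite{Niw}, provides the setting.

\begin{maintheorem}\label{main:A}
If $E$ is a separable Banach lattice, then $\Subl(E)$ and $\Ideal(E)$ are
closed in the Wijsman hyperspace of $E$, and hence Polish. Up to lattice
isometry, every separable Banach lattice has a code in $\Subl(\C)$ and a
code in $\Ideal(P)$.
\end{maintheorem}

We shall read off the second sentence from the comparison theorem, so the
embedding theorem of~\cite{LLOT} is not assumed. The comparison theorem is
Theorem~B of~\cite{Niw}. We state it with the refinements given in
Theorems~6.2 and~6.5 of that paper.

\begin{maintheorem}\label{main:B}
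Let $E$ be a separable Banach lattice.
\begin{enumerate}
\item There is a homeomorphism $\Psi_E$ of $\Subl(E)$ onto a $G_\delta$
subset of $\Ideal(P)$ such that $P/\Psi_E(Y)$ and $Y$ are lattice isometric
for all $Y$.
\item There is a Borel map $\Omega_E\colon\Ideal(E)\to\Subl(\C)$ such that
$\Omega_E(J)$ and $E/J$ are lattice isometric for all $J$. It is
$\boldsymbol\Sigma^0_3$-measurable, and
$\{J:\Omega_E(J)\cap U\ne\varnothing\}$ is $F_\sigma$ for each open
$U\subseteq\C$.
\end{enumerate}
\end{maintheorem}

The translation from ideal codes to sublattice codes is the case $E=P$
of~(2). Both Borel bounds in~(2) are one level lower than in~\cite{Niw}.

The proof of~(1) in~\cite{Niw} makes two separate constructions with
Michael's theorem. One gives dense selections, which generate $Y$. The other
gives markers, whose norms record the position of $Y$ in $E$. We keep
Niwi\'nski's markers, but select them from smaller balls. They then
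approximate every unit vector of $Y$, and the first construction is not
needed.

The proof of~(2) in~\cite{Niw} enlarges $E$ to a lattice spanned by a tree,
using \cite[Proposition~2.2]{LLOT}. It then extracts a pointwise formula
from the proof of \cite[Proposition~2.1]{LLOT}, and composes measurable maps
through hyperspaces of compact sets. We retain the plan of restricting a
fixed family of $L_1$-valued homomorphisms to a compact set depending on
$J$. Our family consists simply of the compositions with monotone functions,
and it is compact by Helly's theorem. This is the classical quantile
transform, of which the subdivision of intervals in~\cite{LLOT} is a
discrete form. We need no trees, no enlarged lattice, and no weak-star
topology. The compact sets are cut out of $\Delta$ directly by closed
inequalities, which makes measurability a short verification.

Sections~\ref{sec:top} and~\ref{sec:lat} state the classical results used.
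Section~\ref{sec:codes} deals with the coding spaces, and
Section~\ref{sec:trans} constructs the two translations.
Section~\ref{sec:further} completes the proof of Theorem~\ref{main:A} and
ends with a question. We do not revisit the results of~\cite{Niw} on tensor
products, classification, or particular classes of lattices.

\section{Topological preliminaries}\label{sec:top}

Let $\mathcal F(E)$ be the set of non-empty closed subsets of a separable
Banach space $E$. Its Wijsman topology is the topology of pointwise
convergence of the functions $\dist(\cdot,F)$, and it is
Polish~\cite{Beer}. These functions are $1$-Lipschitz, so convergence on a
dense set suffices. A map is $\boldsymbol\Sigma^0_3$-measurable if preimages
of open sets are countable unions of $G_\delta$ sets.

We use three classical theorems.
\begin{itemize}
\item \emph{Michael} \cite[Proposition~2.3 and Theorem~3.2$''$]{Michael}.
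Let $H$ assign a non-empty convex subset of a Banach space to each point of
a metrisable space. Suppose that whenever $z_k\to z$ and $y\in H(z)$, there
are $y_k\to y$ with $y_k\in H(z_k)$ for all large $k$. Then there is a
continuous map $s$ with $s(z)\in\overline{H(z)}$ for all $z$.
\item \emph{Alexandroff--Hausdorff} \cite[Theorem~4.18]{Kechris}. Each
non-empty compact metrisable space is a continuous image of $\Delta$.
\item \emph{Helly} \cite[Chapter~VIII]{Natanson}. Each sequence of
non-decreasing functions from $(0,1)$ to $[0,1]$ has a pointwise convergent
subsequence.
\end{itemize}

For $t\in\Delta$, let $t|n$ be the word formed by its first $n$ digits. For
$L\subseteq\Delta$, put $L|n=\{t|n:t\in L\}$. The following retraction is
standard; see \cite[Proposition~2.8]{Kechris}. Its dependence on $L$ is
observed in \cite[Lemma~6.4]{Niw}, and a Borel choice of such surjections
was made earlier by Braga~\cite[Lemma~13]{Braga}.

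\begin{lemma}\label{lem:retraction}
For each non-empty closed $L\subseteq\Delta$ there is a continuous
retraction $r_L$ of $\Delta$ onto $L$ such that $r_L(t)|n$ depends only on
$t|n$ and $L|n$.
\end{lemma}

\begin{proof}
Build $r_L(t)$ one digit at a time. Given a word in $L|(n-1)$, append $t_n$
if the result lies in $L|n$, and append $1-t_n$ otherwise. In both cases the
new word lies in $L|n$. Since $L$ is closed, $r_L(t)\in L$. Points of $L$
are fixed. The stated dependence is clear, and it implies continuity.
\end{proof}

\section{Lattice preliminaries}\label{sec:lat}

Scalars are real, and our reference is~\cite[Chapter~II]{Schaefer}. For a
closed ideal $J$, the quotient $E/J$ is a Banach lattice with norm
$\|x+J\|=\dist(x,J)$. For $e\in E_+\setminus\{0\}$, the ideal $E_e$
generated by $e$ is a Banach lattice under the norm
$\|x\|_e=\inf\{\lambda>0:|x|\leqslant\lambda e\}$. By \emph{Kakutani's
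theorem} \cite[Section~II.7]{Schaefer}, any $\|\cdot\|_e$-closed sublattice
of $E_e$ containing $e$ is lattice isometric to some $C(K)$, with $K$
compact and $e$ corresponding to $\mathbf1$. If this sublattice is
$\|\cdot\|_e$-separable, then $K$ is metrisable.

We need only the defining property of $P$~\cite{ART}. It contains unit
vectors $g_1,g_2,\ldots$ that generate a dense sublattice, and for any
sequence $(y_n)$ in the unit ball of a Banach lattice $Y$ there is a
contractive lattice homomorphism $Q\colon P\to Y$ with $Qg_n=y_n$. The next
lemma is the usual step from the proof of the open mapping theorem; compare
\cite[Lemma~3.1]{Niw}.

\begin{lemma}\label{lem:quotient}
If every unit vector of $Y$ lies in the closure of $\{y_n:n\in\N\}$, then
$Q$ is onto and $\|Qz\|=\dist(z,\ker Q)$ for all $z\in P$. Thus $P/\ker Q$
is lattice isometric to $Y$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$. By scaling, each $y\in Y$ can be written as $Qz+y'$ with
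$\|z\|\leqslant\|y\|$ and $\|y'\|\leqslant\theta\|y\|$. Repeating this with
the remainders and summing, we get a preimage of $y$ of norm at most
$\|y\|/(1-\theta)$. Hence $\dist(z,\ker Q)\leqslant\|Qz\|$ for all $z$. The
opposite inequality holds because $Q$ is contractive.
\end{proof}

\section{The coding spaces}\label{sec:codes}

The closedness results of~\cite{Kania,Niw} can be seen directly in the
Wijsman coordinates.

\begin{theorem}\label{thm:closed}
For a separable Banach lattice $E$, the sets $\Subl(E)$ and $\Ideal(E)$ are
closed in $\mathcal F(E)$.
\end{theorem}

\begin{proof}
Let $F\in\mathcal F(E)$ and $d=\dist(\cdot,F)$. Then $F$ is a sublattice if
and only if $d$ is a seminorm with $d(|x|)\leqslant d(x)$ for all $x$. It is
an ideal if and only if $d$ is a seminorm with $d(x)\leqslant d(y)$ whenever
$|x|\leqslant|y|$. Necessity follows, respectively, from
$\bigl\||x|-|y|\bigr\|\leqslant\|x-y\|$ and from the fact that the quotient
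norm is a lattice norm. Sufficiency follows from $F=d^{-1}(0)$. All these
conditions on $d$ pass to pointwise limits.
\end{proof}

\section{Translations between the coding spaces}\label{sec:trans}

Fix a separable Banach lattice $E$. Theorem~\ref{main:B} is trivial for
$E=\{0\}$, so assume that $E\ne\{0\}$.

\subsection{A continuous translation of sublattice codes}

The following lemma refines \cite[Lemma~6.1]{Niw}. The new point is the last
estimate.

\begin{lemma}\label{lem:marker}
Let $a\in E$ be a unit vector and $0<\varepsilon<1$. There is a continuous
map $v\colon\Subl(E)\to E$ such that, for all $Y$,
\[
 v(Y)\in Y,\qquad \|v(Y)\|=1-\dist(a,Y),\qquad
 \|v(Y)-a\|\leqslant3\dist(a,Y)+2\varepsilon.
\]
\end{lemma}

\begin{proof}
The functions $d(Y)=\dist(a,Y)\in[0,1]$ and $\rho=d+\varepsilon(1-d)$ are
continuous, and $d<\rho<1$ on the open set $O=\{d<1\}$. For $Y\in O$ the set
\[
 H(Y)=\{y\in Y:\|y-a\|<\rho(Y)\}
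\]
is non-empty and convex. If $Y_k\to Y$ in $O$ and $y\in H(Y)$, then
$\dist(y,Y_k)\to0$. So there are $y_k\in Y_k$ tending to $y$, and
$y_k\in H(Y_k)$ for large $k$. Michael's theorem gives a continuous
$s\colon O\to E$ with $s(Y)\in Y$ and $\|s-a\|\leqslant\rho<1$. In
particular, $s$ does not vanish.

Put $v=(1-d)s/\|s\|$ on $O$, and $v=0$ elsewhere. Then $\|v\|=1-d$
everywhere, which also gives continuity at the points outside $O$. On $O$,
\[
 \|v-a\|\leqslant\bigl|1-d-\|s\|\bigr|+\|s-a\|
 \leqslant d+2\rho\leqslant3d+2\varepsilon .
\]
Outside $O$ we have $\|v-a\|=1=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}\,(1)]
Let $(a_n)$ list a countable dense subset of the unit sphere of $E$, each
point infinitely often. Let $v_n$ be the map from Lemma~\ref{lem:marker} for
$a=a_n$ and $\varepsilon=2^{-n}$. For $Y\in\Subl(E)$, let $Q_Y\colon P\to Y$
be the contractive lattice homomorphism with $Q_Yg_n=v_n(Y)$, and put
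$\Psi_E(Y)=\ker Q_Y$.

If $y\in Y$ is a unit vector, choose $n_k\to\infty$ with $a_{n_k}\to y$.
Then $\dist(a_{n_k},Y)\to0$, so $v_{n_k}(Y)\to y$. By
Lemma~\ref{lem:quotient}, $P/\Psi_E(Y)$ is lattice isometric to $Y$, and
\[
 \dist(z,\Psi_E(Y))=\|Q_Yz\|\qquad(z\in P).
\]
When $z$ lies in the dense sublattice generated by the $g_n$, the vector
$Q_Yz$ is a fixed lattice-linear expression in finitely many $v_n(Y)$, and
so is continuous in $Y$. Hence $\Psi_E$ is continuous. Taking $z=g_n$ gives
\[
 \dist(g_n,\Psi_E(Y))=1-\dist(a_n,Y).
\]
The multiples of the $a_n$ are dense in $E$, so the numbers $\dist(a_n,Y)$
determine $Y$ and generate the topology of $\Subl(E)$. Therefore $\Psi_E$ is
a homeomorphism onto its image. That image is Polish by
Theorem~\ref{thm:closed}, and hence $G_\delta$ \cite[Theorem~3.11]{Kechris}.
\end{proof}

\subsection{A Borel translation of ideal codes}

We first realise all the seminorms $x\mapsto\varphi(|x|)$, with $\varphi$
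positive and of norm at most one, within one compact family of homomorphisms
into $L_1$.

\begin{lemma}\label{lem:family}
There are a dense vector sublattice $V\subseteq E$ and a lattice
homomorphism $T\colon V\to\C$ with the following property. For every
positive $\varphi\in E^*$ with $\|\varphi\|\leqslant1$, there is
$t\in\Delta$ such that
\[
 \|(Tx)(t)\|_1=\varphi(|x|)\qquad(x\in V).
\]
\end{lemma}

\begin{proof}
Take $(x_n)$ dense in the unit ball of $E$, and put
$e=\sum_{n\geqslant1}2^{-n}|x_n|$. Let $V$ be the $\|\cdot\|_e$-closed
sublattice of $E_e$ generated by $e$ and the $x_n$. It is dense in $E$, and
by Kakutani's theorem it is a $C(K)$ with $K$ compact and metrisable. Let
$D\subseteq[0,1]$ be the middle-thirds Cantor set. Composing with a
continuous surjection $D\to K$, we regard $V$ as a sublattice of $C(D)$,
with $e=\mathbf1$.

Let $M\subseteq L_1$ be the set of non-decreasing functions
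$q\colon(0,1)\to D$. By Helly's theorem and dominated convergence, $M$ is
norm compact. For $x\in C(D)$, the map $q\mapsto x\circ q$ is continuous
from $M$ to $L_1$, by dominated convergence along almost everywhere
convergent subsequences. Choose a continuous surjection $t\mapsto(c_t,q_t)$
of $\Delta$ onto $[0,1]\times M$, and set
\[
 (Tx)(t)=c_t\cdot(x\circ q_t)\qquad(x\in V,\ t\in\Delta).
\]
This is a lattice homomorphism from $V$ to $\C$.

Given $\varphi$, put $c=\varphi(e)\in[0,1]$. On $V\subseteq C(D)$ the
functional $\varphi$ has norm $c$. A Hahn--Banach extension to $C(D)$ has
norm $c$ and value $c$ at $\mathbf1$, so it equals $c\mu$ for a probability
measure $\mu$ on $D$. The quantile function
\[
 q(u)=\min\{s\in D:\mu([0,s])\geqslant u\}\qquad(0<u<1)
\]
belongs to $M$. It has distribution $\mu$, because $q(u)\leqslant s$ exactly
when $u\leqslant\mu([0,s])$. If $(c_t,q_t)=(c,q)$, then
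$\|(Tx)(t)\|_1=c\int|x|\,d\mu=\varphi(|x|)$ for all $x\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}\,(2)]
Take $V$ and $T$ from Lemma~\ref{lem:family}. For $J\in\Ideal(E)$ put
\[
 L_J=\{t\in\Delta:\|(Tx)(t)\|_1\leqslant\dist(x,J)\text{ for all }x\in V\}.
\]
The set $R=\{(J,t):t\in L_J\}$ is closed, since both sides of each
inequality are continuous. Given $x\in V$, choose a functional of norm at
most one on $E/J$ that norms $|x|+J$. Replace it by its modulus and compose
with the quotient map. This gives a positive $\varphi\in E^*$ with
$\varphi(|y|)\leqslant\dist(y,J)$ for all $y$, and with equality at $y=x$.
The point $t$ supplied by Lemma~\ref{lem:family} lies in $L_J$. Thus
$L_J\ne\varnothing$ and
\[
 \max_{t\in L_J}\|(Tx)(t)\|_1=\dist(x,J)\qquad(x\in V).
\]
Consequently $A_Jx=(Tx)\circ r_{L_J}$ defines a lattice homomorphism
$A_J\colon V\to\C$ with $\|A_Jx\|=\dist(x,J)$. It extends to $E$ by
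continuity, and induces a lattice isometry of $E/J$ onto
\[
 \Omega_E(J):=\overline{A_J(V)}.
\]

It remains to check measurability. For a word $\sigma$ of length $n$, the
set $\{J:\sigma\in L_J|n\}$ is closed, being the projection of a closed part
of $R$ along the compact space $\Delta$. Hence each of the countably many
sets
\[
 S_{n,W}=\{J:L_J|n=W\}\qquad(n\in\N,\ W\subseteq\{0,1\}^n)
\]
is a finite intersection of closed and open sets, and so is $F_\sigma$.

Suppose that $\Omega_E(J)$ meets an open set $U\subseteq\C$, and pick
$x\in V$ with $A_Jx\in U$. If $L_{J'}|n=L_J|n$, then $r_{L_{J'}}(t)$ and
$r_{L_J}(t)$ have the same first $n$ digits for every $t$, by
Lemma~\ref{lem:retraction}. Since $Tx$ is uniformly continuous, for large
$n$ this forces $A_{J'}x\in U$. Therefore
$\{J:\Omega_E(J)\cap U\ne\varnothing\}$ is a union of sets $S_{n,W}$, and is
$F_\sigma$.

Taking balls for $U$, we see that the sets
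$\{J:\dist(w,\Omega_E(J))<\alpha\}$ are $F_\sigma$. It follows that the sets
$\{J:\dist(w,\Omega_E(J))>\alpha\}$ are countable unions of $G_\delta$ sets.
The preimage of a Wijsman-open set is a countable union of finite
intersections of sets of these two kinds, so $\Omega_E$ is
$\boldsymbol\Sigma^0_3$-measurable.
\end{proof}

\section{Consequences and a question}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{main:A}]
The first assertion follows from Theorem~\ref{thm:closed}. A separable
Banach lattice $X$ is coded by $\Omega_X(\{0\})\in\Subl(\C)$ and by
$\Psi_X(X)\in\Ideal(P)$.
\end{proof}

\begin{corollary}
Let a class of separable Banach lattices be invariant under lattice
isometry, and let $n\in\N$. If the class is $\boldsymbol\Sigma^0_n$ in
$\Ideal(P)$, then it is $\boldsymbol\Sigma^0_n$ in $\Subl(\C)$. If it is
$\boldsymbol\Sigma^0_n$ in $\Subl(\C)$, then it is
$\boldsymbol\Sigma^0_{n+2}$ in $\Ideal(P)$.
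\end{corollary}

\begin{proof}
Take preimages under $\Psi_{\C}$ and $\Omega_P$, respectively.
\end{proof}

The bound $\boldsymbol\Sigma^0_3$ agrees with the one obtained
in~\cite{CDDK} for passing from pseudonorms to subspaces of a universal
Banach space. We make no claim that it is optimal.

\begin{problem}
Can $\Omega_P$ be chosen continuous for the Wijsman topologies?
\end{problem}

\end{document}
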